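# Classification of Fermi–Pasta–Ulam–Tsingou recurrences in a Heisenberg ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify motions of an infinite classical Heisenberg ferromagnetic (HF) spin chain that leave a spin wave and return to one, assuming neither periodicity nor decay in space. Two situations are treated: (A) the distance from the spin waves is $o(1/|t|)$ at both ends of time, and (B) the departure is exponential and the return takes place at any rate. In both, the motion must be a breather with finitely many Akhmediev modes. The rate in (A) is sharp, and the same classification holds for the nonlinear Schrödinger equation (NLSE). It follows that every such recurrence of a planar spin wave is exact, while a conical one is rotated about its axis through an angle given in closed form. In the planar case the phase shift of the NLSE, which cannot be read from the final state of the chain, is minus the mean solid angle swept by the spins.

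## 1. Introduction

The chain of anharmonic oscillators studied by Fermi, Pasta, Ulam and Tsingou (FPUT) came back close to its initial state when it was expected to thermalize [1]. The Akhmediev breather (AB) of the nonlinear Schrödinger equation (NLSE) is an exact model of such a return [2]. It grows out of a plane wave as $t$ increases from $-\infty$, and settles back to it with a shifted phase [3]. Throughout this paper, *recurrence* means a single excursion of this kind.

Breathers with several modes were constructed by Its, Rybin and Sall [4], and their role as homoclinic orbits of the periodic problem is well understood [5, 6]. They are unstable [7, 8], and generic periodic perturbations of the plane wave lead to a sequence of approximate returns [9]. These studies of the dynamics rely on a spatial period. On the infinite line a continuum of modes is unstable, and the inverse scattering transform [10, 11] requires a spatial decay that the AB does not have.

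The NLSE is gauge equivalent to the classical Heisenberg ferromagnetic (HF) spin chain [12, 13], and its breathers have been carried over to vortex filaments [14] and to spins [15]. Rahul and Murugesh [16] examined one-mode breathers on two particular spin waves. They found an exact recurrence on the first and an additional global rotation on the second, although the NLSE shows a phase shift in both. They asked for the reason, or for the proper counterpart of the phase shift in the spin chain.

The aim of this paper is to pass from examples to a classification. We prove that, under either of two conditions on the rate of approach, *every* recurrence of *any* spin wave is a breather with finitely many modes. To our knowledge this is also new for the NLSE. We then decide which of these recurrences are exact and answer the question of [16].

The breathers themselves and their NLSE phase shifts are known; the main contribution is the proof that there are no other recurrences in this class. It consists in showing that a Weyl function is rational. Continuing Weyl functions through the spectrum is familiar from the theory of reflectionless self-adjoint operators [17], and the time part of the Lax pair has been used as a spectral problem in [18]. Here both parts of the pair are needed, and the problem is not self-adjoint.

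## 2. HF spin chain and the gauge equivalent NLSE

The HF model and the NLSE are
$$
\mathbf S_t=\mathbf S\times\mathbf S_{xx},\quad |\mathbf S|=1,\qquad\qquad i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1}
$$
Their smooth solutions correspond to each other [12, 13, 19] through a frame $\Psi(x,t)\in SU(2)$ satisfying
$$
\Psi_x=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}\Psi,\qquad
\Psi_t=i\begin{pmatrix}|\psi|^2&\psi_x\\ \bar\psi_x&-|\psi|^2\end{pmatrix}\Psi,\qquad
\Psi^\dagger\sigma_3\Psi=S_1\sigma_2+S_2\sigma_1+S_3\sigma_3 . \tag{2}
$$
The order of the Pauli matrices $\sigma_1,\sigma_2$ fixes the orientation in spin space. The spin field determines $\psi$ up to a constant phase, and $\psi$ determines the spin field up to a constant rotation. The energy density is $E=|\mathbf S_x|^2=4|\psi|^2$. Differentiating the last relation in (2) shows that $\psi,\psi_x,\psi_{xx}$ are bounded if the first three $x$-derivatives of $\mathbf S$ are.

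Away from the poles of the sphere we use Euler angles,
$$
\Psi=e^{i\gamma\sigma_3/2}e^{-i\vartheta\sigma_1/2}e^{-i\theta\sigma_3/2},\qquad
\mathbf S=(\sin\vartheta\cos\theta,\ \sin\vartheta\sin\theta,\ \cos\vartheta). \tag{3}
$$
Substitution in (2) gives
$$
\begin{aligned}
\psi&=\tfrac12e^{i\gamma}(\theta_x\sin\vartheta-i\vartheta_x), &\qquad \theta_t&=\vartheta_{xx}/\sin\vartheta-\theta_x^2\cos\vartheta,\\
\gamma_x&=\theta_x\cos\vartheta, & \gamma_t&=\theta_t\cos\vartheta+E/2 .
\end{aligned}\tag{4}
$$

## 3. Spin waves and multi-mode breathers

A *spin wave* is any constant rotation of the solution
$$
\vartheta=\alpha,\qquad \theta=\theta_0:=kx-k^2t\cos\alpha,\qquad k>0,\quad 0<\alpha<\pi. \tag{5}
$$
It is *planar* if $\alpha=\pi/2$ and *conical* otherwise. The backgrounds in [16] have $\cos\alpha=0$ and $\cos\alpha=1/\sqrt3$.

Put $\kappa_0=\frac12k\sin\alpha$, $\tau=k\cos\alpha$ and $\gamma_0=\tau x+(2\kappa_0^2-\tau^2)t$. The substitution
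$$
\psi=\kappa_0e^{i\gamma_0}u(X,T),\qquad X=\kappa_0(x-2\tau t),\qquad T=\kappa_0^2t \tag{6}
$$
turns the spin wave into the solution $u=1$ of
$$
iu_T+u_{XX}+2(|u|^2-1)u=0. \tag{7}
$$
The Lax pair of (7) is $\Phi_X=U\Phi$, $\Phi_T=V\Phi$, where
$$
U=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix},\qquad
V=2\lambda U+i\begin{pmatrix}|u|^2-1&u_X\\ \bar u_X&1-|u|^2\end{pmatrix}. \tag{8}
$$
If $\Phi$ is an $SU(2)$ solution at $\lambda=\cot\alpha$, then $\Psi=e^{i\gamma_0\sigma_3/2}\Phi$ solves (2).

We use the standard uniformizing variable $z$ [10]:
$$
\lambda=\tfrac12(z-z^{-1}),\qquad p=\tfrac12(z+z^{-1}),\qquad \omega=2\lambda p .
$$
The points $z$ and $-1/z$ give the same $\lambda$. For a constant seed $u_0$ with $|u_0|=1$, the pair has the solution
$$
\Phi_0(z)=\mathbf e(z;u_0)\,e^{-i(pX+\omega T)},\qquad \mathbf e(z;u_0)=(1,\,-i\bar u_0/z)^{\mathsf T}.
$$
A one-dimensional space of vector solutions will be called a *line*, and described by the ratio $m=\Phi_2/\Phi_1\in\mathbb{CP}^1$.

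Let $\Pi$ be the orthogonal projector on a line at $\lambda=i\cos\phi$. The Darboux transformation
$$
G=\lambda+i\cos\phi\,(1-2\Pi),\qquad \hat u=u+4\cos\phi\;\Pi_{12} \tag{9}
$$
gives a new solution $\hat u$ of (7), and $G$ maps solutions of the old Lax pair to solutions of the new one. Transformations at distinct spectral values commute when each line is carried along by the other transformation [20].

Take $z_1=ie^{-i\phi}$ and a constant seed. The lines of $\Phi_0(z_1)$ and $\Phi_0(-1/z_1)$ are $m=-e^{\pm i\phi}\bar u_0$, respectively. For these two lines (9) gives
$$
\hat u=-e^{\mp2i\phi}u_0,\qquad G\,\mathbf e(z;u_0)=\frac{z^2+e^{\mp2i\phi}}{2z}\,\mathbf e(z;\hat u). \tag{10}
$$

Now choose distinct $\phi_1,\dots,\phi_N\in(0,\pi/2)$ and nonzero complex numbers $c_1,\dots,c_N$. The **$N$-mode breather** is obtained from $u=1$ by the $N$ transformations belonging to the lines
$$
\Phi_0(z_j)+c_j\Phi_0(-1/z_j),\qquad z_j=ie^{-i\phi_j}. \tag{11}
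$$
Its spin field is the **$N$-mode spin breather**. We allow $N=0$. The wave numbers of the modes, $q_j=2\kappa_0\sin\phi_j$, need not be commensurate.

At $z_j$ we have $p=\sin\phi_j$ and $\omega=i\sin2\phi_j$. The first term in (11) therefore dominates as $T\to+\infty$, and the second as $T\to-\infty$. The Darboux matrices are smooth functions of the lines, which range over the compact space $(\mathbb{CP}^1)^N$. Hence they have bounded $X$-derivatives and converge with these derivatives, exponentially and uniformly in $X$, to the matrices in (10). In particular
$$
u\to e^{i\varphi_\pm},\qquad \varphi_\pm=N\pi\mp2\sum_j\phi_j .
$$

The spin field is found at $z_*=\cot(\alpha/2)$, where $\lambda=\cot\alpha$ and $p=1/\sin\alpha$. The $SU(2)$ solution for the seed is $e^{-i\alpha\sigma_1/2}e^{-i\theta_0\sigma_3/2}$, and its first column is a positive multiple of $\Phi_0(z_*)$. At $z_*$ the scalar factor in (10) equals $e^{\mp i\phi}(p\cos\phi\pm i\lambda\sin\phi)$. Since an $SU(2)$ matrix is fixed by its first column, the limiting frames have Euler angles
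$$
\vartheta=\alpha,\qquad \gamma=\gamma_0+\varphi_\pm,\qquad
\theta=\theta_0+N\pi\mp2\sum_j\arctan(\cos\alpha\tan\phi_j). \tag{12}
$$

## 4. Classification of the recurrences

Every spin breather is thus a recurrence. The main result is the converse.

**Theorem 1.** *Let $\mathbf S$ be a smooth solution of the HF model on $\mathbb R^2$ whose first three $x$-derivatives are bounded. Let $\mathbf S_\pm$ be any two spin waves, and put*
$$
d_\pm(t)=\sup_x\sum_{j=0}^3|\partial_x^j(\mathbf S-\mathbf S_\pm)| .
$$
*Assume one of the following:*

*(A) $d_\pm(t)=o(1/|t|)$ as $t\to\pm\infty$;*

*(B) $d_-(t)=O(e^{\nu t})$ as $t\to-\infty$ for some $\nu>0$, and $d_+(t)\to0$ as $t\to+\infty$.*

*Then $\mathbf S$ is, up to a constant rotation, an $N$-mode spin breather with $N$ finite.*

In particular, the convergence is exponential at both ends, the solution is quasi-periodic in $x$, and the two spin waves have the same wave number, cone angle and axis. The theorem follows from its counterpart for the NLSE, which is proved in Appendices B and C.

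**Theorem 2.** *Let $u$ be a smooth solution of (7) on $\mathbb R^2$ with $u,u_X,u_{XX}$ bounded. Assume one of the following, uniformly in $X$, where $u_\pm$ are constants of modulus one:*

*(A) $|u-u_\pm|+|u_X|+|u_{XX}|=o(1/|T|)$ as $T\to\pm\infty$;*

*(B) $|u-u_-|+|u_X|+|u_{XX}|=O(e^{\nu T})$ as $T\to-\infty$ for some $\nu>0$, and $\big||u|-1\big|+|u_X|+|u_{XX}|\to0$ as $T\to+\infty$.*

*Then $u$ is, up to a constant phase, an $N$-mode breather with $N$ finite.*

*Proof of Theorem 1.* The phase of $\psi$ depends nonlocally on $\mathbf S$, so its convergence has to be established. Consider one end of time, write $d$ for the corresponding $d_\pm$, and choose axes in which the limiting spin wave is (5). Put
$$
\vartheta=\alpha+\eta,\qquad\theta=\theta_0+f,\qquad\gamma=\gamma_0+f\cos\alpha+g .
$$
Then $\eta$, $f$ and their first three $x$-derivatives are $O(d)$. With $s=\sin\alpha$, equations (4) give, up to errors $O(d^2)$,
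$$
g_x=-ks\,\eta,\qquad g_t+2\tau g_x=ks^2f_x,\qquad f_t+2\tau f_x=-kg_x+\eta_{xx}/s. \tag{13}
$$
In the variables (6) the last two combine into
$$
(\partial_T+2i\partial_X)(g+isf)=i\eta_{XX}+O(d^2).
$$
If $d=o(1/|t|)$, Lemma 2 of Appendix A shows that $g$ is a constant plus $o(1/|t|)$. If $d$ is exponentially small, so are $g_x$ and $g_t$, and $g$ converges exponentially to a constant. The formula
$$
u=e^{i(g+f\cos\alpha)}(\theta_x\sin\vartheta-i\vartheta_x)/(2\kappa_0)
$$
then gives the required convergence of $u,u_X,u_{XX}$. If only $d\to0$ is known, it still gives $|u|\to1$ and $u_X,u_{XX}\to0$.

It remains to see that (6) is the same substitution at both ends. The densities $|\psi|^2$ and $\operatorname{Im}(\bar\psi\psi_x)$ obey conservation laws with bounded fluxes. Their averages over $[-L,L]$ at two fixed times therefore differ by $O(1/L)$. Let $L\to\infty$, and then let the two times tend to $\pm\infty$. This shows that $\kappa_0^2$ and $\kappa_0^2\tau$ agree at the two ends. Theorem 2 now applies, and $\psi$ determines $\mathbf S$ up to a rotation. ∎

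**The rate in (A) is sharp.** Apply (9) to $u=1$ with $\phi=0$ and the line $m=-1+(X+2iT+\frac12)^{-1}$. The result is the Peregrine solution [21],
$$
u=-1+\frac{4(1+4iT)}{1+4X^2+16T^2}.
$$
The projector and its $X$-derivatives converge uniformly at the rate $O(1/|T|)$, and hence so do $u$ and the spin field. This is not an $N$-mode breather, because $|u(0,T)|^2-1=8/(1+16T^2)$ does not decay exponentially. Thus $o$ cannot be replaced by $O$ in either theorem.

## 5. Exact recurrence and global rotation

By Theorem 1 and (12), every recurrence satisfying (A) or (B) rotates the spin wave about its own axis. The angle of rotation and the NLSE phase shift are, modulo $2\pi$,
$$
\Delta\theta=-4\sum_{j=1}^N\arctan(\cos\alpha\,\tan\phi_j),\qquad\qquad \Delta\varphi=-4\sum_{j=1}^N\phi_j. \tag{14}
$$
The recurrence is exact precisely when the first sum is a multiple of $\pi/2$.

On a planar spin wave each term vanishes, so **every such recurrence is exact**. On a conical spin wave a single mode gives $0<|\Delta\theta|<2\pi$, so it is never exact. This accounts for both observations in [16]. A Galilean transformation leaves the $\phi_j$ unchanged, but moves the spectral point $\lambda=\cot\alpha$ at which the spin field is evaluated.

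Exact recurrences nevertheless exist on every conical spin wave. With two modes the condition is
$$
\cos^2\alpha\,\tan\phi_1\tan\phi_2=1. \tag{15}
$$
It can also be met on a finite ring. Take $\cos^2\alpha=40/77$, $q_1=k/3$ and $q_2=2k/3$. Then $\tan^2\phi_1=77/256$ and $\tan^2\phi_2=308/25$, so (15) holds on a ring containing three turns of the spin wave.

On a conical wave, (15) forces $\pi/2<\phi_1+\phi_2<\pi$, so the NLSE recurrence is not exact. Conversely, $\phi_1+\phi_2=\pi/2$ makes the NLSE recurrence exact and the spin recurrence non-exact. Neither kind of exactness implies the other.

## 6. Phase shift as a geometric phase

By (12), $\Delta\varphi$ is the shift of the Euler angle $\gamma$. This angle measures the rotation of the frame about the spin itself, so it does not appear in $\mathbf S$. It can be recovered from the path of the spin, in keeping with the known anholonomy of moving frames in magnetic chains [22].

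Consider a recurrence of a planar spin wave, the case in which [16] found no counterpart of $\Delta\varphi$. The spin at each site $x$ traces a closed loop, with oriented solid angle $\Omega(x)=\oint(1-\cos\vartheta)\,d\theta$. Integrating the last equation of (4) gives
$$
\Delta\varphi\equiv-\Omega(x)+\frac12\int_{-\infty}^{\infty}\big(E(x,t)-k^2\big)\,dt \pmod{2\pi}. \tag{16}
$$
If the loop meets a pole, we use another polar axis. This changes $\gamma$ by a function of $\mathbf S$ alone, which takes the same value at both ends.

By the conservation argument of Section 4, the spatial mean of $E-k^2$ is zero at every time. As $E-k^2$ decays exponentially and uniformly, the integral in (16) is continuous in $x$ and has zero mean. Choosing $\Omega$ continuous in $x$, we obtain
$$
\Delta\varphi\equiv-\lim_{L\to\infty}\frac1{2L}\int_{-L}^{L}\Omega(x)\,dx \pmod{2\pi}. \tag{17}
$$

## 7. Conclusion

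Under either condition (A) or (B), the only recurrences of the infinite HF spin chain and of the NLSE are breathers with finitely many Akhmediev modes. In particular, a solution with bounded derivatives that leaves a spin wave exponentially and is not such a breather never converges uniformly to a spin wave again. Formula (14) determines the final state of each of these recurrences, and (17) supplies the counterpart of the phase shift requested in [16]. Recurrences satisfying neither condition, such as the Peregrine solution, are not classified here.

## Appendix A. Three lemmas

In the appendices we write $x,t$ for $X,T$. Positive constants are denoted by $c$ and $C$, and all estimates are uniform in $x$ unless a value of $x$ is fixed.

### A.1 Exponential dichotomy

**Lemma 1.** *Consider $Y'=(\mu\sigma_3+B(s))Y$ on $s\le s_0$, with $\operatorname{Re}\mu>0$ and $|B_{jk}|\le\delta\operatorname{Re}\mu$, where $\delta\le\frac14$. Exactly one line of solutions has $|Y_2/Y_1|\le1$ throughout. It satisfies $|Y_2/Y_1|\le2\delta$, decays exponentially as $s\to-\infty$, and inherits holomorphic dependence on parameters.*

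*Proof.* A bounded ratio $r=Y_2/Y_1$ solves its Riccati equation if and only if
$$
r(s)=\int_{-\infty}^se^{-2\mu(s-s')}\big[B_{21}+(B_{22}-B_{11})r-B_{12}r^2\big](s')\,ds' .
$$
On the ball $\sup|r|\le1$, the right side has size and Lipschitz constant at most $2\delta$. The contraction principle gives existence, uniqueness and holomorphy. Decay follows from $Y_1'=(\mu+B_{11}+B_{12}r)Y_1$. ∎

### A.2 Conjugate functions

**Lemma 2.** *Let smooth functions on a half-plane $t\le-t_0$ or $t\ge t_0$ satisfy*
$$
(\partial_t+2i\partial_x)F=H_{xx}+o(t^{-2}).
$$
*If $\operatorname{Im}F$, $H$, $H_x$ and $H_{xx}$ are $o(1/|t|)$, then $F$ is a real constant plus $o(1/|t|)$.*

*Proof.* The operator is a Cauchy–Riemann operator for $\xi=x-2it$, with fundamental solution $K=\mathrm{const}/\xi$. Around a point with $|t|=R$, take a rescaled cutoff $\chi$ equal to one on the disc of radius $R/4$ and supported in the disc of radius $R/2$. Then
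$$
\chi\,(\partial_t+2i\partial_x)F=(\chi H)_{xx}+o(R^{-2}),
$$
with both terms supported in the larger disc. Let $F_1$ be the convolution of this function with $K$.

The second term contributes $o(1/R)$ on the disc. For the first, split $K=K_1+K_2$, with $K_1$ compactly supported and integrable, $K_2$ smooth, and $\partial_x^2K_2$ integrable. Its contribution is then at most $C(\sup|(\chi H)_{xx}|+\sup|\chi H|)=o(1/R)$.

Thus $F-F_1$ is holomorphic in $\xi$ on the smaller disc, with imaginary part $o(1/R)$. By the interior gradient estimate for harmonic functions, $F$ oscillates by $o(1/R)$ on the disc of radius $R/8$. Summing over $R,\frac98R,(\frac98)^2R,\dots$ gives a limit at each fixed $x$, with the stated rate. The limit is independent of $x$, since any two values of $x$ eventually lie in the same disc. ∎

### A.3 A removable singularity

Let $f^\#=|f'|/(1+|f|^2)$. We use Lehto's theorem [23]: if a meromorphic function has an isolated essential singularity at $0$, then $\limsup_{\zeta\to0}|\zeta|f^\#(\zeta)\ge\frac12$. The rescaling below is that of Zalcman [24].

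**Lemma 3.** *If $f$ is meromorphic in a punctured disc about $0$, and $|\operatorname{Im}\zeta|\,f^\#(\zeta)\to0$ as $\zeta\to0$, then $f$ is meromorphic at $0$.*

*Proof.* Otherwise there are $\zeta_n\to0$ with $|\zeta_n|f^\#(\zeta_n)\ge\frac14$. Let $\zeta_n'$ maximize $(\frac12|\zeta_n|-|\zeta-\zeta_n|)f^\#(\zeta)$ on the disc $|\zeta-\zeta_n|\le\frac12|\zeta_n|$. The maximum is at least $\frac18$.

Put $r_n=1/f^\#(\zeta_n')$ and $f_n(w)=f(\zeta_n'+r_nw)$. Then $f_n^\#(0)=1$, and $f_n^\#\le2$ for $|w|<\frac1{16}$. By Marty's theorem a subsequence converges to a nonconstant meromorphic function.

The hypothesis gives $|\operatorname{Im}w+\operatorname{Im}\zeta_n'/r_n|\,f_n^\#(w)\to0$. Along a further subsequence, $\operatorname{Im}\zeta_n'/r_n$ converges in $[-\infty,\infty]$. The spherical derivative of the limit function then vanishes off at most one straight line, a contradiction. ∎

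## Appendix B. Rationality of the Weyl function

Let $u$ satisfy the hypotheses of Theorem 2, and normalize $u_-=1$. Let $\epsilon(t)$ bound the quantities in (A) or (B) with the rates stated there. We take it nonincreasing in $|t|$ on each half-line. In both cases $\epsilon=o(1/|t|)$ as $t\to-\infty$, and $u_t=O(\epsilon)$ by (7). The chordal distance on $\mathbb{CP}^1$ is written $\operatorname{dist}$; unitary matrices preserve it.

### B.1 Definition

For large $|t|$ and $z\ne0,\pm i$, put $\Phi=PY$ with
$$
P=\begin{pmatrix}1&-iu/z\\-i\bar u/z&1\end{pmatrix},\qquad UP=-ipP\sigma_3+\frac{i(1-|u|^2)}{z}\sigma_3 .
$$
The Lax pair becomes
$$
Y_x=(-ip\sigma_3+B_1)Y,\qquad Y_t=(-i\omega\sigma_3+B_2)Y.
$$
Here $B_1,B_2=O(\epsilon)$ locally uniformly in $z$, and $B_1=O(\epsilon/|z|)$ uniformly for large $|z|$. Note that
$$
\operatorname{Im}p=\tfrac12(1-|z|^{-2})\operatorname{Im}z,\qquad \operatorname{Im}\omega=\tfrac12(1+|z|^{-4})\operatorname{Im}(z^2).
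$$

If $\pm\operatorname{Im}\omega>0$, Lemma 1 gives a line of solutions of the $t$-equation that decays as $t\to\mp\infty$. If $\pm\operatorname{Im}p>0$, it gives a line of solutions of the $x$-equation that decays as $x\to\mp\infty$. These decaying lines are unique, because Wronskians of (8) are constant. Since $U$ and $V$ are bounded, transport in the other variable preserves decay. Each is therefore a line of the full Lax pair, holomorphic in $z$.

Where both are defined, they coincide. Indeed, at a suitable large time the temporal line has $|Y_2/Y_1|\le1$ for *all* $x$, and the uniqueness in Lemma 1 identifies it with the spatial line.

Together they define the *Weyl function* $m(z;x,t)$, meromorphic on $\mathbb C\setminus(\mathbb R\cup\{\pm i\})$. For large $|t|$,
$$
\operatorname{dist}(m,-i\bar u/z)\le C\epsilon(t)/|\operatorname{Im}\omega|\qquad\text{if } t\operatorname{Im}\omega<0, \tag{B1}
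$$
$$
\operatorname{dist}(m,-i\bar u/z)\le C\epsilon(t)/|z\operatorname{Im}p| . \tag{B2}
$$
The constants are uniform on compact subsets of $\mathbb C\setminus\{0,\pm i\}$, and in (B2) also for large $|z|$. When the smallness required by Lemma 1 fails, these bounds hold trivially.

The symmetry $(\Phi_1,\Phi_2)\mapsto(-\bar\Phi_2,\bar\Phi_1)$, $\lambda\mapsto\bar\lambda$, gives
$$
m(-1/\bar z)=-1/\overline{m(z)} . \tag{B3}
$$
The right side is the line orthogonal to $m(z)$.

### B.2 The real axis and infinity

Let $y=\operatorname{Im}z\neq0$. Suppose that $z$ is near a real point other than $0,\pm1$, or that $|z|$ is large. Then $|\operatorname{Im}p|\ge c|y|$.

The matrix $V(\operatorname{Re}\lambda)$ is anti-Hermitian, and differs from $V(\lambda)$ and $V(\bar\lambda)$ by $O(|zy|)$. Fix a small $\delta>0$ and a large negative $t$, and put $t'=t-\delta/|zy|$. By Gronwall's inequality, the propagators from $t'$ to $t$ at $z$ and at $\bar z$ differ from one and the same unitary matrix by $O(\delta)$. Applying (B2) at time $t'$ gives
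$$
\operatorname{dist}\big(m(z;x,t),m(\bar z;x,t)\big)\le C\left(\frac{|t'|\,\epsilon(t')}{\delta}+\delta+\frac{|y|}{|z|^2}\right). \tag{B4}
$$

Let $\Phi(z)$ span the line $m(z)$. Where the left side of (B4) is small, the projector
$$
Q(z)=\frac{\Phi(z)\Phi(\bar z)^\dagger}{\Phi(\bar z)^\dagger\Phi(z)}
$$
is bounded and holomorphic, and $Q(\bar z)=Q(z)^\dagger$.

Letting $y\to0$ and then $\delta\to0$ in (B4) shows that $Q-Q^\dagger\to0$ at the real axis, locally uniformly. In other words, the coefficients of $Q$ in the Pauli basis have imaginary parts tending to zero. The Schwarz reflection principle continues $Q$ holomorphically across the axis. Its range continues $m$ across $\mathbb R\setminus\{0,\pm1\}$.

Next fix $\delta$ small and then $t_0$ large. For $t\le-t_0$, the right side of (B4) is small for all large $|z|$. Hence $Q$ is bounded near infinity and extends there. So $m$ is meromorphic at $\infty$, and at $0$ by (B3). Using (B2) on the imaginary axis, we find
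$$
m=-i\bar u/z+O(z^{-2}),\qquad z\to\infty. \tag{B5}
$$

By (B3), it remains only to treat $z=1$ and $z=i$. We will also show that
$$
m(i;x,t)=-1+o(1/|t|),\qquad t\to-\infty. \tag{B6}
$$

### B.3 The remaining points in case (B)

Let $V_0$ be $V$ at $u=1$. The eigenvalues of $V_0+i\omega$ are $0$ and $2i\omega$. In small discs about $z=1$ and $z=i$, where $\omega$ is small, we therefore have $\|e^{(V_0+i\omega)s}\|\le Ce^{\nu s/2}$ for $s\ge0$. The equation
$$
w(t)=\mathbf e(z;1)+\int_{-\infty}^te^{(V_0+i\omega)(t-s)}(V(s)-V_0)\,w(s)\,ds
$$
is then solved by contraction for large negative $t$. Its solution is holomorphic in $z$ and equals $\mathbf e(z;1)+O(e^{\nu t})$.

For $\operatorname{Im}\omega>0$, the solution $e^{-i\omega t}w$ of the $t$-equation decays as $t\to-\infty$, so it spans $m$. By the identity theorem, $w_2/w_1$ continues $m$ to the whole of each disc. This also proves (B6).

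### B.4 The point $z=1$ in case (A)

Let $z$ be near $1$, with $y=\operatorname{Im}z\ne0$. On the disc $|z'-z|\le|y|/2$, the quantity $\operatorname{Im}\omega$ has the sign of $y$ and modulus at least $c|y|$. Apply (B1) at $t'=-\delta/y$, and transport to $t=0$ as in B.2. On that disc,
$$
\operatorname{dist}\big(m(z';0,0),m(z;0,0)\big)\le C\big(|t'|\epsilon(t')/\delta+\delta+|y|\big).
$$
As $\delta$ is arbitrary, the diameter of the image of the disc tends to zero as $z\to1$. Cauchy's estimate, after a rotation of the sphere, gives $|y|\,m^\#(z)\to0$. Lemma 3 removes the singularity.

### B.5 The point $z=i$ in case (A)

Write $u=1+a+ib$ with $a,b$ real. Conservation of mass provides a real function $h$ with
$$
h_x=|u|^2-1,\qquad h_t=-2\operatorname{Im}(\bar uu_x).
$$
As $t\to-\infty$, we have $h_t=-2b_x+O(\epsilon^2)$ and, by (7), $b_t=a_{xx}+2h_x+O(\epsilon^2)$. Thus
$$
(\partial_t+2i\partial_x)(h-ib)=-ia_{xx}+O(\epsilon^2).
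$$
By Lemma 2, the additive constant in $h$ can be chosen so that $h=o(1/|t|)$. We enlarge $\epsilon$ so that it also bounds $h$.

Let $z$ be near $i$ in the open first quadrant. Choose $v=\pm1$ with $v\operatorname{Im}p\ge0$, and put $D=\partial_t+v\partial_x$ and $\omega_v=\omega+vp$. Since $\operatorname{Im}\omega>0$ and $\omega=2ip+O(p^3)$, we have $\operatorname{Im}\omega_v\ge|p|/2$.

With $M=V+vU$, the Weyl function satisfies
$$
Dm=\mathcal R(m):=M_{21}-2M_{11}m-M_{12}m^2 .
$$
At $m_0=-i/z$ we have $\mathcal R'(m_0)=2i\omega_v+O(\epsilon)$. The value $\mathcal R(m_0)$ is holomorphic in $z$ and $O(\epsilon)$ near $i$. At $z=i$ it equals
$$
2b_x+2i|u-1|^2-2va=-Dh+O(\epsilon^2).
$$
Since $|z-i|\le C|p|$, the function $\rho=m-m_0+h$ therefore obeys
$$
D\rho=2i\omega_v\rho+O\big(|p|\epsilon+\epsilon^2+|\rho|^2\big). \tag{B7}
$$

Fix a small $\delta$, and choose $t_\delta$ so that $\epsilon\le\delta^2/|t|$ for $t\le-t_\delta$. For each fixed $z$, (B1) gives $|\rho|<\delta/|t|$ at sufficiently negative times. Follow a straight line $x-vt=\mathrm{const}$ forward in time. At a first point with $|\rho|=\delta/|t|$ and $t\le-t_\delta$, (B7) would give
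$$
D|\rho|\le-\frac{|p|\delta}{|t|}+C\left(\frac{|p|\delta^2}{|t|}+\frac{\delta^2}{t^2}\right)<\frac{\delta}{t^2}=D\frac{\delta}{|t|},
$$
which is impossible. Hence $m+i/z=o(1/|t|)$, *uniformly* for $z$ near $i$ in the first quadrant.

Every limit point of $m$ as $z\to i$ in this quadrant is thus a line satisfying (B6). There is only one such line. Indeed, the difference of two of them satisfies
$$
(m_1-m_2)_t=-\big[2V_{11}+V_{12}(m_1+m_2)\big](m_1-m_2),
$$
and the bracket is $o(1/|t|)$. At fixed $x$, a nonzero difference would therefore be at least $c|t|^{-1/2}$, contradicting (B6).

So $m$ has a limit at $i$ from the first quadrant. The symmetry $u(x,t)\mapsto\bar u(x,-t)$, $z\mapsto-\bar z$, $m\mapsto\bar m$ gives a limit from the second quadrant. The two agree, since $m$ is continuous across the imaginary axis away from $i$. The singularity is removable.

In both cases, $m(\,\cdot\,;x,t)$ is now meromorphic on the whole sphere for $t\le-t_0$. It is therefore **rational**.

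## Appendix C. Reconstruction of the breather

### C.1 The eigenvalues are finite in number and simple

Put $\tilde m(z)=m(-1/z)$, a second line at the same $\lambda$. Near any finite $z\ne0$, choose nonvanishing holomorphic solutions $\Phi,\tilde\Phi$ spanning $m,\tilde m$. Their Wronskian $W(z)$ is independent of $x$ and $t$.

By (B2), $W\ne0$ when $\operatorname{Im}p\ne0$. By (B3), $W\ne0$ for real $z$, where the two lines are orthogonal. The zeros of $W$ therefore lie on the unit circle, and rationality makes them finite in number. They are symmetric, with multiplicity, under $z\mapsto-1/z$ and $z\mapsto\bar z$. The points $\pm i$ are always zeros. We call the zeros $ie^{-i\phi}$ with $0<\phi<\pi/2$ the *eigenvalues*.

For $t\le-t_0$, consider the rational function
$$
\Gamma(z)=\frac{2ip}{\tilde m-m}=\frac{2ip\,\Phi_1\tilde\Phi_1}{W}.
$$
It satisfies $\Gamma(-1/z)=\Gamma(z)$, and $\Gamma(\infty)=u$ by (B3) and (B5). The Riccati equations give
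$$
\Gamma_x=2(U_{11}+U_{12}m)\Gamma+2ipU_{12},\qquad
\Gamma_t=2(V_{11}+V_{12}m)\Gamma+2ipV_{12}. \tag{C1}
$$

The poles of $\Gamma$ lie in a fixed finite set and have bounded order. So $\Gamma-1$ belongs to a fixed finite-dimensional space of functions, on which the values at sufficiently many points with $\operatorname{Im}p\ne0$ define a norm. These values are $O(\epsilon)$ by (B2). It follows that *all coefficients of the principal parts of $\Gamma$ are $O(\epsilon(t))$, uniformly in $x$.*

Suppose that $\Gamma$ has a pole of order $\ell\ge1$ at $z_1=ie^{-i\phi}$, with $0\le\phi<\pi/2$. By (B1) or (B6), $m(z_1)=\tilde m(z_1)=-i/z_1+o(1/|t|)$. Thus $\Phi_1\tilde\Phi_1\ne0$ at $z_1$, and $\ell$ is independent of $(x,t)$ once $t_0$ is large. Let $\Gamma_j$ be the coefficient of $(z-z_1)^{-j}$. Equations (C1) give
$$
\partial_x\ln\Gamma_\ell=-2ip(z_1)+o(1/|t|),\qquad \partial_t\ln\Gamma_\ell=-2i\omega(z_1)+o(1/|t|). \tag{C2}
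$$

If $z_1=i$, then $\omega=0$, and (C2) gives $|\Gamma_\ell(0,t)|\ge c|t|^{-1/2}$. This contradicts $\Gamma_\ell=O(\epsilon)$. So the zeros of $W$ at $\pm i$ are simple, and $\Gamma$ is regular there.

Now let $z_1$ be an eigenvalue, and suppose $\ell\ge2$. For large $x>0$, integrate (C2) along the path
$$
(0,-t_0)\to(0,-t_0-x)\to(x,-t_0-x)\to(x,-t_0).
$$
The constant terms do not contribute to $\ln|\Gamma_\ell|$, since $p(z_1)$ is real and the two temporal segments cancel. The errors contribute $o(\ln x)$. Hence $|\Gamma_\ell(x,-t_0)|\ge cx^{-1/2}$.

On the other hand, (C1) and Cauchy's estimate applied to (B1) give
$$
\partial_x(\Gamma_{\ell-1}/\Gamma_\ell)=2\,\partial_z(U_{11}+U_{12}m)\big|_{z_1}=-2ip'(z_1)+O(\epsilon).
$$
Since $p'(z_1)=\lambda(z_1)/z_1\ne0$, this ratio grows linearly in $x$ when $t_0$ is large. Then $\Gamma_{\ell-1}(x,-t_0)$ is unbounded, a contradiction. Every eigenvalue is therefore a simple zero of $W$.

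### C.2 A solution without eigenvalues is constant

If there are no eigenvalues, $\Gamma$ has no poles, so $\Gamma\equiv u$. The first equation in (C1) becomes $u_x=2u(um+i/z)$. Letting $z\to\infty$ gives $u_x=0$. Equation (7) and the limit at $-\infty$ then give $u=1$ for $t\le-t_0$.

For later times, put $w=u-1$. Both $w$ and $w_x$ are bounded, and $|iw_t+w_{xx}|\le C|w|$. With a fixed cutoff $\chi$ equal to one near the origin, let $I=\int\chi(x/R)^2|w|^2dx$. Integration by parts gives
$$
I'\le CI+CR^{-1/2}I^{1/2}\le C'(I+R^{-1}),\qquad I(-t_0)=0 .
$$
Gronwall's inequality and $R\to\infty$ show that $w=0$ for all $t$.

### C.3 Removal of the eigenvalues

Let $z_1=ie^{-i\phi}$ be an eigenvalue, and put $\lambda_1=i\cos\phi$. Apply (9) with the line $m(z_1)=\tilde m(z_1)$. By (B1) at $z_1$ and at $-1/z_1$, this line is
$$
m=-e^{\pm i\phi}\bar u+O(\epsilon),\qquad t\to\mp\infty .
$$
The equation $m_x=-\bar u+2i\lambda_1m-um^2$ then gives $m_x,m_{xx}=O(\epsilon)$. Thus $\hat u=-e^{\mp2i\phi}u+O(\epsilon)$ and $\hat u_x,\hat u_{xx}=O(\epsilon)$ at the two ends. These derivatives are bounded everywhere, since $\Pi_x$ is a polynomial in $\Pi,u,\bar u$. So $\hat u$ again satisfies the hypotheses of Theorem 2.

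For $z\ne z_1$ in the first quadrant, the solutions $G\Phi/(\lambda-\lambda_1)$ and $G\tilde\Phi/(\lambda-\lambda_1)$ decay at the appropriate ends of time. They therefore span the Weyl lines of $\hat u$. They are holomorphic at $z_1$ as well, because $G(\lambda_1)$ annihilates $m(z_1)$. Their Wronskian is
$$
\hat W=\frac{\lambda-\bar\lambda_1}{\lambda-\lambda_1}\,W .
$$
The transformation thus removes the simple eigenvalue $z_1$ and leaves the others unchanged. After finitely many steps we reach a constant solution, by C.2.

Each step is inverted by (9) with the projector $1-\Pi$. Its range is the range of $G(\lambda_1)$, which is a line of the new Lax pair. Hence $u$ is obtained from a constant by finitely many Darboux transformations at distinct values $i\cos\phi_j$. After a constant change of phase, that constant is $1$.

Since the values are distinct, each of the lines used can be pulled back to the seed. There it is a combination of $\Phi_0(z_j)$ and $\Phi_0(-1/z_j)$. If one of the two coefficients vanishes, we perform that transformation first; by (10), it only changes the constant and rescales the other coefficients. The remaining lines have the form (11). This proves Theorem 2. ∎
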